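# Dissipative solutions for general viscous fluids without approximate solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello and Feireisl proved that incompressible fluids with a general convex viscous potential have global dissipative solutions. We give a short proof that constructs no approximate solutions. One elementary identity and one application of the Hahn–Banach theorem exhibit a solution as an average of test fields, with their covariance as the Reynolds stress. The proof works in every dimension and drops one hypothesis of the original theorem. We also derive the accompanying weak–strong uniqueness and conditional regularity theorems from a single inequality.

## 1. Statements and background

### 1.1 Setting

On the flat torus $\mathbb T^d$, $d\ge2$, consider

$$\partial_tv+\operatorname{div}(v\otimes v)+\nabla\Pi=\operatorname{div}S,\qquad \operatorname{div}v=0,\qquad S\in\partial F(Dv),\qquad v(0)=v_0,$$

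where $Dv$ is the symmetric gradient. Let $\mathrm{Sym}$ be the space of symmetric $d\times d$ matrices. We assume:

* **(H1)** $F:\mathrm{Sym}\to[0,\infty)$ is convex and $F(0)=0$.
* **(H2)** The convex conjugate $F^*$ is finite near $0$.

Then $F^*\ge0$ and $F^*(0)=0$, and both $F$ and $F^*$ are bounded on a small ball $|B|\le\rho$. The Fenchel–Young inequality with $B=\rho A/|A|$ gives

$$|A|\le C(1+F(A)),\qquad |A|\le C(1+F^*(A))\qquad(A\in\mathrm{Sym}).\tag{1}$$

Fix $T>0$. Put $Q=[0,T]\times\mathbb T^d$ and $Q_\tau=(0,\tau)\times\mathbb T^d$, and let $\mathcal L$ be Lebesgue measure on $Q$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb T^d)$, and $L^2_{\rm div}$ for its divergence-free fields. Set $E_0=\frac12\|v_0\|^2$.

Since $F$ may grow only linearly, $Dv$ may be a measure. We use the standard notion of a convex function of a measure [7, 13]. Let $G:\mathbb R^n\to[0,\infty]$ be convex and lower semicontinuous with $G(0)=0$. If $\mu=h\mathcal L+\theta|\mu^s|$, with $|\theta|=1$, is the Lebesgue decomposition of a finite vector measure, then

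$$G(\mu):=G(h)\,\mathcal L+G_\infty(\theta)\,|\mu^s|,\qquad G_\infty(z):=\sup_{s>0}\frac{G(sz)}s.\tag{2}$$

**Definition** ([1, Definition 2.2]). A *dissipative solution* with datum $v_0\in L^2_{\rm div}$ consists of

* $v\in C_{\rm weak}([0,T];L^2_{\rm div})$ such that $Dv$ is a finite measure on $Q_T$;
* $S\in L^1(Q;\mathrm{Sym})$;
* an essentially bounded, weakly* measurable family $(R_t)_{0<t<T}$ of positive semidefinite $\mathrm{Sym}$-valued measures on $\mathbb T^d$.

For every $\tau\in[0,T]$ and every divergence-free $\varphi\in C^1(Q;\mathbb R^d)$, these must satisfy

$$(v(\tau),\varphi(\tau))=(v_0,\varphi(0))+\int_{Q_\tau}\big[v\cdot\partial_t\varphi+(v\otimes v-S):\nabla\varphi\big]+\int_0^\tau\!\!\int_{\mathbb T^d}\nabla\varphi:dR_t\,dt.\tag{M}$$

For almost every $\tau$, they must satisfy

$$\tfrac12\|v(\tau)\|^2+\tfrac12\operatorname{tr}R_\tau(\mathbb T^d)+F(Dv)(Q_\tau)+\int_{Q_\tau}F^*(S)\le E_0.\tag{E}$$

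### 1.2 The theorems

**Theorem 1 (existence).** *Under (H1) and (H2), every $v_0\in L^2_{\rm div}$ admits a dissipative solution on $[0,T]$.*

**Theorem 2 (weak–strong uniqueness and conditional regularity).** *Assume (H1) and (H2), and let $(v,S,R)$ be a dissipative solution with datum $v_0$. Let $U$ be divergence-free, with*

$$U,\nabla U\in C(Q),\qquad \partial_tU\in L^1(0,T;L^2),\qquad U(0)=v_0.$$

*Suppose that one of the following holds.*

*(a) $U$ is a strong solution: there is $\widehat S\in C(Q;\mathrm{Sym})$ with $\operatorname{div}\widehat S\in L^1(0,T;L^2)$ and $\widehat S\in\partial F(DU)$ a.e., such that $\partial_tU+U\cdot\nabla U-\operatorname{div}\widehat S$ is a spatial gradient.*

*(b) $U=v$.*

*Then $v=U$, $R=0$, and $S\in\partial F(DU)$ a.e.*

Theorem 1 is [1, Theorem 2.4]. There it is proved for $d=2,3$ under the further hypothesis

* **(H3)** $F_\infty(A)\le r|A|$ on $\operatorname{dom}F_\infty$, for some $r>0$.

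Cases (a) and (b) of Theorem 2 contain Theorems 2.6 and 2.8 of [1]. Those theorems assume, for some $p>d+2$, that $U\in C([0,T];W^{2-2/p,p})$ and $\partial_tU\in L^p(Q)$. In case (a) they also assume $\widehat S\in C(Q)\cap L^p(0,T;W^{1,p})$. Since $W^{2-2/p,p}\hookrightarrow C^1$, these conditions imply ours.

### 1.3 Previous proofs

The proof in [1] starts from Galerkin solutions for the multivalued law $S\in\partial F(Dv)$. Their existence requires its own regularization and limit passage, quoted from Bulíček, Gwiazda, Málek and Świerczewska-Gwiazda [6, §3.1]. Four weak limits are then extracted, one by weak compactness in $L^1$. The energy inequality relies on a lower semicontinuity theorem of Demengel and Temam [7], whose theory is the source of (H3).

The later constructions known to me also solve approximate problems.

* Abbatiello, Feireisl and Novotný [2], for compressible fluids, smooth $F$ and then use a Galerkin scheme. Adapting this is the shortest previous route to Theorem 1 that I know.
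* For the Euler equations, where the difficulties caused by $F$ are absent, Demmel and Wiedemann [8, Lemma 1] give a concise Galerkin proof.
* Eiter and Lasarzik [9], and Eiter, Lasarzik and Śliwiński [10], construct the related energy-variational solutions. They discretize time, solve a saddle-point problem at each step, and pass to the limit. For the Euler equations, a Reynolds stress is recovered afterwards by Hahn–Banach [9, 11].

### 1.4 What is new

The new contribution is the proof of Theorem 1. Conditions (M) and (E) are convex in $(v,\,S,\,v\otimes v+R)$. By Hahn–Banach, it should therefore suffice to satisfy each weighted combination of them separately. For the combination with test field $\varphi$ and energy weight $\psi$, the explicit field $u=\varphi/\psi$ does this. No evolution problem has to be solved.

| Proof in [1] | This proof |
|---|---|
| Regularize the law, solve the Galerkin system globally, remove the regularization | Substitute $u=\varphi/\psi$ |
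| Extract four weak limits, using Banach–Alaoglu, de la Vallée-Poussin and Dunford–Pettis | Hahn–Banach and Riesz representation |
| Separate arguments for $S\in L^1$, for $R\ge0$, and for semicontinuity of the $F$ and $F^*$ terms | One Jensen inequality, proved below |
| Density of Galerkin fields among test fields | Not needed |
| Hypothesis (H3) | Not needed |

Besides Hahn–Banach and Riesz, we use only $G^{**}=G$ and textbook measure theory (Radon–Nikodym and disintegration). The proof is nonconstructive.

Several ideas have precedents. Adding the energy inequality to the weak formulation, and using the test function as a competitor, occur within each time step of [9, 10]. They are also close to the variational principles of Brezis–Ekeland [5] and Ghoussoub [12]. Brenier [4] related space-time convex duality to Euler subsolutions, and Vorotnikov [15] used that scheme with a prescribed time weight. Step 2 below is a standard argument of Mazur–Orlicz type. Here we let *all* positive weights act as multipliers at once, which produces $v$, $S$, $R$ and the full energy inequality together.

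Theorem 2 is proved by the usual relative energy method, as in [1]. We merge its two cases and avoid the regularization of $F(Dv)$ used there.

## 2. Proof of Theorem 1

### Step 1. An identity

Let $\Phi$ be the space of divergence-free $\varphi\in C^1(Q;\mathbb R^d)$ with $\varphi(T)=0$. Let $\Omega$ be the set of all pairs $(u,\sigma)$, where $u\in\Phi$ and $\sigma:Q\to\operatorname{dom}F^*$ is a Borel function with finitely many values. No evolution equation or initial condition is imposed on these pairs.

For $\varphi\in\Phi$ and strictly positive $\psi\in C^1([0,T])$, define two real functions on $\Omega$, the momentum and energy residuals:

$$m_\varphi(u,\sigma)=(v_0,\varphi(0))+\int_Q\big[u\cdot\partial_t\varphi+(u\otimes u-\sigma):\nabla\varphi\big],$$

$$e_\psi(u,\sigma)=-\psi(0)E_0+\int_Q\Big[-\tfrac12\psi'|u|^2+\psi\big(F(Du)+F^*(\sigma)\big)\Big].$$

We claim that

$$\inf_\Omega\,(e_\psi+m_\varphi)\le0.\tag{3}$$

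Take $u=\varphi/\psi$, which belongs to $\Phi$. Then

$$\int_{\mathbb T^d}u\otimes u:\nabla u=0,\qquad u\cdot\partial_t(\psi u)-\tfrac12\psi'|u|^2=\partial_t\big(\tfrac12\psi|u|^2\big).$$

Since $u(T)=0$, it follows that

$$(e_\psi+m_\varphi)(u,\sigma)=-\frac{\psi(0)}2\|u(0)-v_0\|^2+\int_Q\psi\,\big[F(Du)+F^*(\sigma)-\sigma:Du\big].\tag{4}$$

Let $\varepsilon>0$. Since $F=F^{**}$, at each point of $Q$ some matrix $\sigma\in\operatorname{dom}F^*$ makes the bracket smaller than $\varepsilon$. By continuity of $Du$ and $F$, the same matrix works in a neighbourhood of that point. A finite cover of $Q$ gives a finitely valued $\sigma$ that works everywhere. This proves (3).

### Step 2. An average that satisfies all the constraints

Define

$$N(u,\sigma)=1+\int_Q\big[|u|^2+F(Du)+F^*(\sigma)\big],$$

and let $X$ be the vector space of functions $f:\Omega\to\mathbb R$ for which $f/N$ is bounded. It contains the constants and, by (1), all the residuals. Let $K\subset X$ consist of $0$ and all the functions $e_\psi+m_\varphi$. The residuals are linear in $(\psi,\varphi)$, so $K$ is a convex cone. For $f\in X$ put

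$$p(f)=\inf\{c\in\mathbb R:\ f\le c+k\text{ on }\Omega\text{ for some }k\in K\}.$$

For $\psi(t)=1+2(T-t)$ we have $N\le1+\psi(0)E_0+e_\psi$. Hence $p<\infty$ on $X$.

If $f\le c+k$ and $-f\le c'+k'$, then $0\le c+c'+(k+k')$ on $\Omega$, so $c\ge-c'$ by (3). Hence $p>-\infty$.

As $K$ is a convex cone, $p$ is sublinear. The Hahn–Banach theorem gives a linear functional $\mathbb E:X\to\mathbb R$ with $\mathbb E\le p$. Thus

$$f\le c+k\text{ with }k\in K\quad\Longrightarrow\quad\mathbb Ef\le c.$$

Taking $k=0$ shows that $\mathbb E$ preserves order and that $\mathbb E1=1$. Taking $f=k$ gives $\mathbb Ee_\psi+s\,\mathbb Em_\varphi\le0$ for every real $s$. Therefore

$$\mathbb Ee_\psi\le0,\qquad \mathbb Em_\varphi=0\qquad\text{for all }\psi>0,\ \varphi\in\Phi.\tag{5}$$

### Step 3. Averaged fields and Jensen's inequality

Call a map $Z:\Omega\to L^1(Q;\mathbb R^n)$ *controlled* if $\|Z\|_{L^1}\le CN$ on $\Omega$. By (1), the fields

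$$1,\quad u,\quad u\otimes u,\quad Du,\quad\sigma,\quad F(Du),\quad F^*(\sigma)$$

are controlled. For controlled $Z$ and $g\in C(Q;\mathbb R^n)$ we have $|\mathbb E\int_Qg\cdot Z|\le C\|g\|_\infty\,\mathbb EN$. The Riesz representation theorem gives a finite measure $\overline Z$ on $Q$ with

$$\int_Qg\cdot d\overline Z=\mathbb E\int_Qg\cdot Z\qquad\text{for all }g\in C(Q;\mathbb R^n).$$

The map $Z\mapsto\overline Z$ is linear, preserves order on scalar fields, and sends $1$ to $\mathcal L$.

**Lemma (Jensen).** *Let $G$ be as in (2). If $Z$ and $G(Z)$ are controlled, then $G(\overline Z)\le\overline{G(Z)}$.*

*Proof.* Since $G=G^{**}$ and $G^*\ge0$,

$$G(z)=\sup_{a\in\operatorname{dom}G^*}\big(a\cdot z-G^*(a)\big),\qquad G_\infty(z)=\sup_{a\in\operatorname{dom}G^*}a\cdot z.\tag{6}$$

Both suprema may be restricted to a fixed countable set, by choosing points $(a,G^*(a))$ dense in the graph of $G^*$.

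Averaging $a\cdot Z-G^*(a)\le G(Z)$ gives $a\cdot\overline Z-G^*(a)\mathcal L\le\overline{G(Z)}$. Write $\overline Z=h\mathcal L+\theta|\mu^s|$ and $\lambda=\mathcal L+|\mu^s|$. Let $q\lambda$ be the part of the nonnegative measure $\overline{G(Z)}$ that is absolutely continuous with respect to $\lambda$. Then

$$a\cdot h-G^*(a)\le q\quad\mathcal L\text{-a.e.},\qquad a\cdot\theta\le q\quad|\mu^s|\text{-a.e.}$$

Taking the countable suprema yields $G(\overline Z)\le q\lambda\le\overline{G(Z)}$. ∎

We now define the solution.

*Velocity and viscous stress.* Apply the lemma to $(Z,G)=(u,|\cdot|^2)$ and to $(Z,G)=(\sigma,F^*)$. In both cases $G^*$ is finite everywhere, so $G_\infty=\infty$ away from $0$ by (6). Since $G(\overline Z)$ is finite, $\overline Z$ has no singular part. Hence

$$\overline u=v\,\mathcal L,\quad v\in L^2(Q;\mathbb R^d),\qquad\quad\overline\sigma=S\,\mathcal L,\quad S\in L^1(Q;\mathrm{Sym}).$$

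*Reynolds stress.* Apply the lemma to $Z=u$ and $G(z)=(\xi\cdot z)^2$, for each $\xi\in\mathbb R^d$. It shows that the covariance

$$\mathcal R:=\overline{u\otimes u}-(v\otimes v)\,\mathcal L$$

is positive semidefinite.

*Dissipation.* For smooth scalar $g$ and smooth symmetric $A$, average the identities

$$\int_Qu\cdot\nabla g=0,\qquad\int_QA:Du=-\int_Qu\cdot\operatorname{div}A.$$

They show that $\operatorname{div}v=0$ and that $Dv=\overline{Du}$ on $Q_T$. In particular, $Dv$ is a finite measure. The lemma gives

$$F(Dv)+F^*(S)\,\mathcal L\ \le\ \Delta:=\overline{F(Du)}+\overline{F^*(\sigma)}\qquad\text{on }Q_T.\tag{7}$$

### Step 4. Reading off (E) and (M)

Let $\eta\in C([0,T])$ be nonnegative and put $\chi(t)=\int_t^T\eta$. Use $\psi=\chi+\varepsilon$ in (5). Since $\mathbb Ee_\psi$ is affine in $\varepsilon$, we may let $\varepsilon\downarrow0$. By Fubini's theorem,

$$\frac12\int_Q\eta|v|^2+\frac12\int_Q\eta\,d\operatorname{tr}\mathcal R+\int_0^T\eta(\tau)\,\Delta([0,\tau]\times\mathbb T^d)\,d\tau\le E_0\int_0^T\eta.\tag{8}$$

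All terms on the left are nonnegative, so the time marginal of $\operatorname{tr}\mathcal R$ is at most $2E_0\,dt$. By disintegration [3, Theorem 2.28], $\mathcal R=R_t\,dt$ for a bounded, weakly* measurable family of positive semidefinite measures $R_t$. As $\eta$ is arbitrary, (7) and (8) give (E). In particular, $\|v(\tau)\|^2\le2E_0$ for a.e. $\tau$.

Next let $\varphi\in C^1(Q;\mathbb R^d)$ be divergence-free. Denote the right side of (M) by $I_\varphi(\tau)$, which is a continuous function on $[0,T]$. Since $\chi\varphi\in\Phi$, (5) and Fubini's theorem give

$$0=\mathbb Em_{\chi\varphi}=\int_0^T\eta(\tau)\big[I_\varphi(\tau)-(v(\tau),\varphi(\tau))\big]\,d\tau.$$

Thus (M) holds for a.e. $\tau$.

Finally, choose smooth time-independent fields $\varphi_1,\varphi_2,\dots$ dense in $L^2_{\rm div}$. Outside one null set of times, $v(\tau)$ is bounded in $L^2_{\rm div}$ and $(v(\tau),\varphi_j)=I_{\varphi_j}(\tau)$ for all $j$. Hence $v$ has a representative in $C_{\rm weak}([0,T];L^2_{\rm div})$. For this representative both sides of (M) are continuous, so (M) holds for every $\tau\in[0,T]$. At $\tau=0$ it gives $v(0)=v_0$. This proves Theorem 1. ∎

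## 3. Proof of Theorem 2

We first record the Fenchel–Young inequality for measures. If $\mu$ is a finite $\mathrm{Sym}$-valued measure and $A\in C(Q;\mathrm{Sym})$ satisfies $F^*(A)\in L^1(Q)$, then

$$A:\mu\le F(\mu)+F^*(A)\,\mathcal L.\tag{9}$$

For the absolutely continuous part, this is the pointwise inequality. By continuity, $A$ takes all its values in the closure of $\operatorname{dom}F^*$. So (6) gives $A:\theta\le F_\infty(\theta)$, which covers the singular part.

The field $U$ is admissible in (M). To see this, extend it constantly in time beyond $0$ and $T$, and mollify in time. The mollified fields are $C^1$ and divergence-free. They and their spatial gradients converge uniformly, and their time derivatives converge in $L^1(0,T;L^2)$.

Put $w=v-U$ and

$$H(\tau)=\tfrac12\|w(\tau)\|^2+\tfrac12\operatorname{tr}R_\tau(\mathbb T^d),\qquad\gamma=F(DU)+F^*(S)-S:DU\ge0.$$

Subtract (M) with $\varphi=U$ from (E), and add the identity $\frac12\|U(\tau)\|^2=E_0+\int_{Q_\tau}U\cdot\partial_tU$. Since $\int_{\mathbb T^d}v\cdot\nabla|U|^2=0$, the convective term can be written as

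$$\int_{\mathbb T^d}v\otimes v:\nabla U=\int_{\mathbb T^d}\big[w\otimes w:DU+w\cdot(U\cdot\nabla U)\big].$$

We obtain, for a.e. $\tau$,

$$\begin{aligned}H(\tau)+\int_{Q_\tau}\gamma+B(\tau)&\le-\int_{Q_\tau}w\otimes w:DU-\int_0^\tau\!\!\int_{\mathbb T^d}DU:dR_t\,dt\\&\le2\|DU\|_\infty\int_0^\tau H,\end{aligned}\tag{10}$$

where

$$B(\tau)=F(Dv)(Q_\tau)-\int_{Q_\tau}F(DU)+\int_{Q_\tau}w\cdot(\partial_tU+U\cdot\nabla U).$$

In case (b), $B=0$.

In case (a), $w$ is orthogonal to gradients, so the last integral in $B$ equals

$$\int_{Q_\tau}w\cdot\operatorname{div}\widehat S=\int_{Q_\tau}\widehat S:DU-\int_{Q_\tau}\widehat S:dDv.$$

To justify this integration by parts, test the finite measure $Dw$ with mollifications of $\zeta\widehat S$, where $\zeta\in C_c^\infty(0,\tau)$ and $0\le\zeta\le1$. These converge uniformly, and their divergences converge in $L^1(0,T;L^2)$. Then let $\zeta\uparrow1$ on $(0,\tau)$. Since $\widehat S:DU-F(DU)=F^*(\widehat S)$ a.e., (9) gives

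$$B(\tau)=F(Dv)(Q_\tau)+\int_{Q_\tau}F^*(\widehat S)-\int_{Q_\tau}\widehat S:dDv\ge0.$$

In both cases, Gronwall's lemma applied to (10) gives $H=0$ a.e. Hence $v=U$ and $R=0$. Then (10) forces $\gamma=0$ a.e., which means $S\in\partial F(DU)$ a.e. ∎

## 4. Remarks

**The dual definition of $F(\mu)$.** One may also define $\int g\,dF(\mu)$, for $g\ge0$, as the supremum of $\int gA:d\mu-\int gF^*(A)$ over continuous $A$ with $F^*(A)\in L^1$. This agrees with (2); see [7, 14]. Theorem 1 does not depend on that equivalence: by (9), inequality (E) as proved here implies its dual version.

**Monotone energy.** The weights in (5) need not be monotone. Take $\psi=\zeta+\varepsilon$ with $0\le\zeta\in C_c^\infty(0,T)$, let $\varepsilon\downarrow0$, and use (7). This shows that, for the constructed solution, the left side of (E) agrees a.e. with a nonincreasing function.

**Degenerate viscosity.** Hypothesis (H2) was used only to make $Du$ controlled. Let $L:\mathrm{Sym}\to\mathrm{Sym}$ be linear. Run Section 2 with the potential $F\circ L$, and apply the lemma to $(LDu,F)$ in place of $(Du,F)$. This gives existence for the anisotropic models proposed in [1, §7], where only $LDv$ is required to be a measure. The case $L=0$ is the Euler system.
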